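# Minimum cut with predictions: contract, solve, repeat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moseley, Niaparast and Singh showed that predictions speed up Karger's contraction algorithm and its branching variant. We give a short proof of both of their main theorems. One telescoping product bounds the probability that a minimum cut survives the phase that uses predictions. Both theorems then follow in a few lines, because branching inside that phase is unnecessary: independent restarts give the same bounds.

## 1. The theorems

### Setting

Let $G=(V,E,w)$ be a connected simple graph with $n\ge3$ vertices, $m$ edges and positive weights. (Edges of weight zero may be discarded.) Fix a minimum cut $C\subseteq E$. For the analysis, scale the weights so that $w(C)=1$.

Each edge has a prediction $p_e\in[0,1]$. The numbers $\eta\in[0,1]$ and $\rho\ge1$ bound the false negatives and the false positives:
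$$
\sum_{e\in C}(1-p_e)w(e)\le\eta,\qquad \sum_{e\notin C}p_ew(e)\le\rho .
$$

Contracting an edge merges its ends, deletes loops and keeps parallel edges. A *plain step* contracts an edge chosen with probability proportional to $w$. Given $B\ge1$, a *boosted step* instead uses the weights
$$
u(e)=(1-\theta p_e)\,w(e),\qquad \theta=1-1/B .
$$
These are the weights $(1+(B-1)(1-p_e))w(e)$ of [MNS], divided by $B$. Given a threshold $t$, the *boosted phase* takes boosted steps until $t$ vertices remain.

The two algorithms of [MNS] are as follows.

**Boosted Karger** (parameters $B,t$). Run the boosted phase. Then take plain steps until two vertices remain, and return the resulting cut.

**Boosted FPZ** (parameters $B,t$ and branching factors $q_k$). On a graph $H$ with $k=2$ vertices, return its cut. If $k>2$, repeat the following trial: take one step from $H$, boosted if $k>t$ and plain otherwise, and recurse on the result. After each trial, stop with probability $q_k$. Return the lightest cut seen.

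This is Algorithm 3 of [MNS], with its second recursive call written as a loop. For $k\le t$ one always takes $q_k=1-2/k$. On at most $t$ vertices the algorithm is therefore that of Fox, Panigrahi and Zhang [FPZ], which we call *plain FPZ*.

**Theorem 1** ([MNS, Theorem 1.1]). *For suitable parameters, Boosted Karger returns a minimum cut with probability*
$$\Omega\!\left(\frac1{n^{2\eta}\rho^{2(1-\eta)}}\right).$$

**Theorem 2** ([MNS, Theorem 1.2]). *For suitable parameters, Boosted FPZ returns a minimum cut with probability $\Omega(1/\log n)$ in expected time*
$$O\!\left(\max\{m,\rho^2\}^{1-\eta}\,n^{2\eta}\log n\right).$$

The time bound is $O(m^{1-\eta}n^{2\eta}\log n)$ if $\rho=O(\sqrt m)$, and $O(\rho^{2(1-\eta)}n^{2\eta}\log n)$ otherwise. As in [MNS], time is measured in expectation and the parameters may depend on $\eta$ and $\rho$. Real arithmetic and draws of uniform or exponential random variables have unit cost.

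### Previous work

Without predictions, Karger's algorithm succeeds with probability $\Omega(n^{-2})$ [K]. Recursive contraction succeeds with probability $\Omega(1/\log n)$ in time $O(n^2\log n)$ [KS, FPZ]. Karger and Williamson [KW] gave a short analysis of plain FPZ.

The only earlier proof of Theorems 1 and 2 that I know is the one in [MNS].

- For Theorem 1, it converts a product of survival probabilities into the exponential of a sum, compares the sum with an integral, and evaluates the integral.
- For Theorem 2, it branches at every level of the boosted phase. The success probability needs a recurrence over those levels and a second integral. The running time needs a dynamic sampling tree, union–find with deletions, and an amortized recurrence in two variables. The analysis of plain FPZ is quoted from [KW].

### What is new

The bounds are those of [MNS]. The proof is simpler in two ways.

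1. **No branching inside the boosted phase.** Branching serves to share the cost of early contractions. But when $t\ge\sqrt m$, a whole boosted phase fits within the time already allowed for one call to plain FPZ, so sharing is not needed. We put all the branching at the root. This removes both recurrences over the boosted levels, the second integral and both dynamic data structures.
2. **The survival probability telescopes.** We bound the *odds* of contracting an edge of $C$, which keeps $\eta$ and $\rho$ apart. Bernoulli's inequality then gives a telescoping product. This removes the exponential estimate and the first integral.

The pattern "contract to $t$ vertices, finish with another algorithm, repeat" is classical; see [MR, §10.2]. The observation here is that it already gives Theorem 2 in full.

Section 3 is the new proof, and replaces the analysis in Sections 2 and 3 of [MNS]. Section 2 reproves the classical facts that it uses, so nothing is taken as a black box. Section 4 is a supplement showing that the particular branching factors chosen in [MNS] can also be handled without their data structures.

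## 2. Classical facts

Say that $C$ *survives* in a contraction $H$ of $G$ if no edge of $C$ has been contracted. Then $C$ is still a cut of $H$. A recursive call *finds* $C$ if one of its leaves returns $C$. In that case its output is a minimum cut.

**(a) The degree bound [K].** Every vertex of $H$ defines a cut of $G$, so it has weighted degree at least $1$. If $H$ has $k\ge2$ vertices, then
$$
w(E(H))\ge k/2. \tag{1}
$$
Hence a plain step preserves a surviving $C$ with probability at least $1-2/k$. Plain steps from $t$ vertices down to two preserve it with probability at least $\prod_{k=3}^t(1-2/k)\ge 2/t^2$.

**(b) Retrying (cf. [KW]).** Repeat independent trials of success probability $x>0$, stopping after each with probability $q>0$. The number of trials is independent of their outcomes and has mean $1/q$. The probability $P$ of at least one success satisfies $P=x+(1-x)(1-q)P$, that is,
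$$
\frac1P=\frac qx+1-q. \tag{2}
$$

**(c) Plain FPZ [FPZ, KW].** *On $t$ vertices, plain FPZ takes expected time $O(t^2\log t)$. If $C$ has survived, it finds $C$ with probability at least $1/(2\ln t)$.*

To see this, let $P_k$ be the least probability of finding $C$ from a $k$-vertex contraction in which $C$ survives. Thus $P_2=1$. One step preserves $C$ with probability at least $q_k$, so (2) applies with $x\ge q_kP_{k-1}$ and gives
$$
\frac1{P_k}\le\frac1{P_{k-1}}+1-q_k. \tag{3}
$$
Therefore $1/P_t\le1+\sum_{k=3}^t2/k\le2\ln t$.

With a weighted adjacency matrix and its row sums, a step can be taken and later undone in time $O(k)$. So the expected time satisfies $T_k\le\frac{k}{k-2}(T_{k-1}+O(k))$. Dividing by $k(k-1)$ and summing gives $T_t/(t(t-1))=O(\log t)$.

**(d) Contraction by sorting [K, KS].** *The boosted phase can be run in time $O(m\log n)$.*

Give each edge an independent exponential key of rate $u(e)$. As in Kruskal's algorithm, scan the edges by increasing key and contract each one that is not a loop, until $t$ vertices remain. By memorylessness, each contraction picks a current edge with probability proportional to $u$. Sorting costs $O(m\log n)$. Relabelling the smaller component at each merge costs $O(n\log n)$ in total.

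The weighted adjacency matrix of the result can then be built in time $O(m+t^2)$.

## 3. The proof

Fix any $B\ge\ln n$. (Any $B\ge1$ with $B=\Omega(\log n)$ works, with a different constant below.)

**Lemma.** *If $3\rho+2\le t<n$, or if $t=n$, then $C$ survives the boosted phase with probability at least*
$$Q:=\frac1{200}\left(\frac tn\right)^{2\eta}.$$

*Proof.* The case $t=n$ is trivial. Otherwise put
$$a=\eta+\frac{1-\eta}B,\qquad s=2+2\theta\rho .$$
Since $\rho\ge1$, we have $s\le2\rho+2\le\frac45(3\rho+2)\le\frac45t$.

Suppose $C$ survives in a contraction $H$ with $k>t$ vertices. The definitions of $\eta$ and $\rho$, together with (1), give
$$
u(C)\le1-\theta(1-\eta)=a,\qquad
u(E(H)\setminus C)\ge\frac k2-1-\theta\rho=\frac{k-s}2 .
$$
So the odds that the next step picks an edge of $C$ are at most $2a/(k-s)$. It therefore preserves $C$ with probability at least
$$
\sigma_k:=\left(1+\frac{2a}{k-s}\right)^{-1}\ \ge\ \left(\frac{k-1-s}{k-s}\right)^{2a}.
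$$
This is Bernoulli's inequality $(1-y)^{-2a}\ge1+2ay$ at $y=1/(k-s)<1$. The product telescopes:
$$
\prod_{k=t+1}^n\sigma_k\ \ge\ \left(\frac{t-s}{n-s}\right)^{2a}\ \ge\ \left(\frac t{5n}\right)^{2a}\ \ge\ \frac{n^{-2/B}}{25}\left(\frac tn\right)^{2\eta}\ \ge\ Q. \tag{4}
$$
The last two inequalities use $a\le\min\{1,\eta+1/B\}$ and $n^{2/B}\le e^2<8$. ∎

**Proof of Theorem 1.** Take $t=\min\{n,\lfloor3\rho\rfloor+3\}$, so that $t\le6\rho$. By the lemma and (a), the algorithm returns $C$ with probability at least
$$
Q\cdot\frac2{t^2}=\frac1{100\,n^{2\eta}t^{2(1-\eta)}}\ge\frac1{3600\,n^{2\eta}\rho^{2(1-\eta)}}.\qquad∎
$$

**Proof of Theorem 2.** Take $t=\min\{n,\lceil\max\{3\rho+2,\sqrt m\}\rceil\}$. Then $m\le t^2=O(\max\{m,\rho^2\})$, so it suffices to bound the expected time by $O(t^{2(1-\eta)}n^{2\eta}\log n)$.

If $t=n$, the theorem follows from (c). Otherwise choose the branching factors
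$$
q_n=Q,\qquad q_k=1\quad(t<k<n).
$$
Boosted FPZ is now the following loop:

> Run the boosted phase on $G$, then run plain FPZ on the result. Stop with probability $Q$; otherwise start again. Return the lightest cut seen.

By the lemma and (c), each trial finds $C$ with probability $x\ge Q/(2\ln t)$. By (2), the loop finds $C$ with probability at least
$$\frac1{1+Q/x}\ge\frac1{1+2\ln t}=\Omega\!\left(\frac1{\log n}\right).$$

By (c) and (d), a trial takes expected time $O(m\log n+t^2\log t)=O(t^2\log n)$. There are $1/Q=200(n/t)^{2\eta}$ trials on average. The expected total is $O(t^{2(1-\eta)}n^{2\eta}\log n)$. ∎

## 4. Supplement: the original branching factors

Both theorems are now proved. For completeness, we show that the bounds of Theorem 2 also hold, with the same $B$ and $t$, for the factors used in [MNS]:
$$
q_k=1-\frac{1+(B-1)\eta}{Bk/2-(B-1)(\rho+1-\eta)}\qquad(k>t).
$$
Dividing the numerator and denominator by $B$ gives $q_k=1-\frac{a}{(k-s)/2+a}=\sigma_k$.

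*Success probability.* A step from $k$ vertices preserves $C$ with probability at least $q_k$, so (3) holds at every level. By $1-\sigma\le\ln(1/\sigma)$ and (4),
$$
\frac1{P_n}\le2\ln t+\sum_{k=t+1}^n(1-\sigma_k)\le2\ln t+\ln\frac1Q=O\!\left(\log t+\eta\log\frac nt\right).
$$
This is $O(\log n)$, and it also recovers the refined bound of [MNS, Theorem 3.1].

*Running time.* Truncate the recursion tree at the graphs with $t$ vertices. A node with $k>t$ vertices has $1/\sigma_k$ children on average. By (4), the truncated tree has at most $1/Q$ leaves on average.

Split its edges into downward paths, one ending at each leaf. The first path starts at the root and always follows first children. Each edge to a later child starts a new path, which again follows first children.

Each path is a boosted phase, with fresh randomness, started from some contraction of $G$. So (d) generates the whole path in time $O(m\log n)$. For a path other than the first, we rebuild its starting graph in time $O(m)$: take the starting graph of the path it branches from, and contract the appropriate prefix of that path's edge list.

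Including its call to plain FPZ, each leaf thus costs $O(t^2\log n)$ in expectation. The expected total is $O(t^2\log n/Q)$, exactly as in Section 3. ∎

## References

[FPZ] K. Fox, D. Panigrahi and F. Zhang. Minimum cut and minimum $k$-cut in hypergraphs via branching contraction. *SODA 2019*, 881–896.

[K] D. R. Karger. Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm. *SODA 1993*, 21–30.

[KS] D. R. Karger and C. Stein. A new approach to the minimum cut problem. *Journal of the ACM* 43 (1996), 601–640.

[KW] D. R. Karger and D. P. Williamson. Recursive random contraction revisited. *SOSA 2021*. arXiv:2010.15770.

[MNS] B. Moseley, H. Niaparast and K. Singh. Faster global minimum cut with predictions. *ICML 2025*, PMLR 267, 46305–46319. Numbering follows arXiv:2503.05004.

[MR] R. Motwani and P. Raghavan. *Randomized Algorithms*. Cambridge University Press, 1995.
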